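\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}

\newtheorem*{thmn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Modularity lifting in weight two by counting multiplicities}
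\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the modularity lifting theorem for potentially Barsotti--Tate representations over totally real fields, with no hypothesis on ordinary lifts. The local connectedness statement comes from one inclusion of lattices. The ordinary lifts come from a character identity for $\PGL_2(\F_q)$ and a comparison with a CM form.
\end{abstract}
\maketitle

\section{Introduction}

Kisin \cite{kis09} reduced modularity lifting for potentially Barsotti--Tate representations to a connectedness statement for moduli of finite flat models, and proved that statement when the residue field is $\F_p$. Gee \cite{gee06} dealt with the other residue fields, and stated a lifting theorem for totally real fields in which $p$ is unramified. The erratum to \cite{gee06} allows $p$ to ramify, but has to assume that there is a modular lift which is potentially ordinary wherever the given representation is. Barnet-Lamb, Gee and Geraghty \cite{blgg1,blgg2} later constructed the missing ordinary lifts, by way of automorphy lifting theorems for unitary groups of rank four. We prove the following theorem using only Hilbert modular forms of weight two.

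\begin{thmn}
Let $p$ be an odd prime, $F$ a totally real field, and $\cO$ the ring of integers of a finite extension $E$ of $\Q_p$. A continuous, finitely ramified representation $\rho:G_F\to\GL_2(\cO)$, whose determinant is the cyclotomic character up to a character of finite order, is modular provided that:
\begin{enumerate}
\item $\rho|_{G_{F_v}}$ is potentially Barsotti--Tate for all $v|p$;
\item $\rhobar$ is modular;
\item $\rhobar|_{G_{F(\zeta_p)}}$ is absolutely irreducible, and $[F(\zeta_5):F]=4$ in case $p=5$ and $\rhobar$ has projective image $\PGL_2(\F_5)$.
\end{enumerate}
\end{thmn}

The condition at $p=5$ is automatic when $p$ is unramified in $F$. So this contains both the theorem announced in \cite{gee06} and the theorem of the erratum.

There are two simplifications. The first is the proof of connectedness (Proposition \ref{conn}). Like the proofs in \cite{kis09,gee06,imai}, it joins points by projective lines. But it moves all the lattices at once, and needs no matrix computations, no combinatorial lemmas and no hypothesis on the residue field. For the theorem of the erratum, it is enough to insert this proposition into Kisin's argument.

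The second is a count which replaces the construction of ordinary lifts. Modulo $p$, the trivial representation of $\PGL_2(\F_q)$ is an integral combination of non-trivial tame types, and a trivial local residual representation has no potentially ordinary lifts of those types. This yields a linear equation relating the existence of ordinary and of non-ordinary modular lifts. Its coefficients are purely local, and a single CM form shows that they are non-zero. The same equation takes the place of level raising and lowering away from $p$. Thus we need no unitary groups, potential automorphy, Hida theory, Langlands--Tunnell theorem or Ihara's lemma.

The tools are due to others. Like \cite{gee06}, we rely on Kisin's local deformation theory and on Taylor--Wiles--Kisin patching. Theorem \ref{match} is the argument of Khare and Wintenberger \cite{kw}, as adapted in \cite{gee11,sno}. The use of multiplicities of patched modules comes from \cite{kisfm}, and their independence of the global situation from \cite{gk,eg}. Dieulefait \cite{die} has recently compared them over two different fields in higher weight, taking the weight two theorem as known. Away from $p$ our count is a form of Taylor's Ihara avoidance \cite{tay08}, in Shotton's interpretation \cite{sho}. What appears to be new is the inclusion \eqref{sandwich}, and the use of the count to pass from non-ordinary to ordinary components.

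We write $\eps$ for the cyclotomic character, $\varpi$ for a uniformiser of $\cO$, and $\F=\cO/\varpi$. We enlarge $E$ when convenient; in particular, all irreducible components of local deformation rings are taken to be geometrically irreducible. A \emph{point} of a deformation ring means a $\overline{\Q}_p$-point.

\section{Connected components}\label{local}

Let $K$ be a finite extension of $\Q_\ell$ containing $\zeta_p$, with residue field $k$ of order $q$. In this section a \emph{lift} is a lift, with determinant $\eps$, of the trivial representation $G_K\to\GL_2(\F)$. Let $R_K$ be the universal lifting ring.

Suppose first that $\ell=p$. The ramification degree of $K$ is then $e=(p-1)n$ for an integer $n$, and we always assume that $n\geq2$. Let $R_K^{\mathrm{BT}}$ be the reduced $\cO$-flat quotient of $R_K$ whose points are the Barsotti--Tate lifts. Put $A=\overline{\F}[[u]]$ and $\Lambda=A^2$, and let $\phi$ be the $\overline{\F}$-linear endomorphism of $\Lambda[1/u]$ which substitutes $u^p$ for $u$.

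Let $X$ be the projective scheme $\mathcal{GR}^{\mathbf v}_{V_\F,0}$ of \cite[\S2.4]{kis09}, for $V_\F$ trivial and $\mathbf v=(1,\dots,1)$. It is a closed subscheme of an affine Grassmannian. It classifies lattices $\gM\subset(k((u))\otimes_{\F_p}\overline{\F})^2$ with $u^e\gM\subset\langle\phi\gM\rangle\subset\gM$, subject to a determinant condition on the $\cO_K$-module $\langle\phi\gM\rangle/u^e\gM$. A uniformiser acts nilpotently on this module, so the condition says that each embedding of $k$ occurs in it $e$ times. We decompose along these embeddings, and note that $u^e$ kills any $A$-module of length $e$. With $r=[k:\F_p]$, we find that $X(\overline{\F})$ is the set of tuples $(L_i)_{i\in\Z/r}$ of $A$-lattices in $\Lambda[1/u]$ such that
\[
A\phi(L_i)\text{ is a sublattice of colength $e$ in }L_{i+1}\qquad\text{for all }i.
\]
Such a tuple is \emph{ordinary} if $\phi$ is not topologically nilpotent on $\bigoplus L_i$.

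Kisin proves that $R_K^{\mathrm{BT}}[1/p]$ is regular, and that its connected components are in bijection with those of $X$. Ordinarity is constant on connected components on both sides, and is respected by the bijection. See \cite[2.3.11, 2.4.6, 2.4.10, 2.4.14]{kis09}. (There the determinant is fixed only on inertia. As $p$ is odd, unramified twisting shows that this just adds one formal variable.)

\begin{prop}\label{conn}
The ordinary and non-ordinary loci of $X$ are both non-empty and connected. Hence $\Spec R_K^{\mathrm{BT}}$ has exactly two irreducible components, whose points are respectively the ordinary and the non-ordinary lifts.
\end{prop}

\begin{proof}
Let $(L_i)\in X(\overline{\F})$, and write $\det L_i=u^{n_i}A$. Then $n_{i+1}-n=p(n_i-n)$ for all $i\in\Z/r$, so $n_i=n$. Let $a$ be the largest integer such that every $L_i$ lies in $u^a\Lambda$. Since $\phi$ multiplies valuations by $p$, we have $pa\geq a$, so $a\geq0$. Thus $X(\overline{\F})$ is the set of tuples of sublattices $L_i\subset\Lambda$ of colength $n$ with $\phi(L_i)\subset L_{i+1}$. By elementary divisors,
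\[
2a\leq n\qquad\text{and}\qquad u^{n-a}\Lambda\subset L_i\subset u^a\Lambda .
\]
The tuples $L_i=u^aA\oplus u^{n-a}A$ show that each $a$ with $0\le 2a\le n$ occurs.

If $a=0$, some $L_i$ contains a vector $x$ with constant term $x_0\neq0$. The vectors $\phi^m(x)\in L_{i+m}$ converge to $x_0$, so every $L_j$ contains $Ax_0+u^n\Lambda$, and therefore equals it. These tuples are ordinary, and they are parametrised by $[x_0]\in\PP^1$.

The tuples with $a\geq1$ are non-ordinary. Suppose that $a\geq1$ and $2a<n$, and put
\[
L_i^-=L_i\cap u^{a+1}\Lambda,\qquad L_i^+=L_i+u^{n-a-1}\Lambda\subset u^a\Lambda .
\]
For $m\geq1$ we have $\phi(u^m\Lambda)\subset u^{m+1}\Lambda$. Taking $m=n-a-1$ and $m=a$ gives
\begin{equation}\label{sandwich}
\phi(L_i^+)\subset(L_{i+1}+u^{n-a}\Lambda)\cap u^{a+1}\Lambda=L_{i+1}^- .
\end{equation}
So \emph{every} choice of lattices $L_i'$ of colength $n$ with $L_i^-\subset L_i'\subset L_i^+$ is a point of $X$. If $L_i\subset u^{a+1}\Lambda$, the only choice is $L_i'=L_i$. Otherwise $L_i=\langle u^ae_1,u^{n-a}e_2\rangle$ for some basis $e_1,e_2$ of $\Lambda$. Then $L_i^-=uL_i^+$, and the choices form a projective line containing $\langle u^{a+1}e_1,u^{n-a-1}e_2\rangle$.

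We have found a product of projective lines in the non-ordinary locus which passes through $(L_i)$. If $2a+2\leq n$, it contains a tuple with larger $a$. If $2a+1=n$, then $L_i^+=u^a\Lambda$ for all $i$, and it contains every tuple with this value of $a$. Finally, there is only one tuple with $2a=n$. Hence the non-ordinary locus is connected.
\end{proof}

Now let $\ell$ be arbitrary. We single out some irreducible representations of $\PGL_2(k)$ over $E$, which we call \emph{types}, and attach a sign $c(\sigma)$ to each.
\begin{itemize}
\item If $\ell=p$, the types are the irreducible representations of dimension $1$ or $q+1$, with $c=1$, and those of dimension $q-1$, with $c=-1$. The \emph{basic} type is the trivial representation $\one$.
\item If $\ell\neq p$, then $q\equiv1\bmod p$, and we fix a character $\chi$ of $k^\times$ of order $p$. The types are $\one$ and the Steinberg representation $\St$, with $c=1$, and the principal series $I(\chi)=\Ind(\chi\otimes\chi^{-1})$, with $c=-1$. The \emph{basic} type is $\St$.
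\end{itemize}
Types are self-dual. Each type $\sigma\neq\St$ corresponds to a tame inertial type $\tau(\sigma)$, which is trivial only for $\sigma=\one$. We use the following standard facts.

(a) For $\sigma\neq\St$, let $R_K^\sigma$ be the reduced $\cO$-flat quotient of $R_K$ whose points are the lifts of inertial type $\tau(\sigma)$ which are potentially Barsotti--Tate (if $\ell=p$) or potentially unramified (if $\ell\neq p$). If $\ell=p$, it is zero or equidimensional of dimension $4+[K:\Q_p]$, with regular generic fibre \cite[Theorem 3.3.8]{kis08}. If $\ell\neq p$, the same holds with dimension $4$. This is clear for $\one$, and is checked in Lemma \ref{relation} for $I(\chi)$.

(b) For $\ell\neq p$, the closure of the lifts which are extensions of $1$ by $\eps$ is irreducible of dimension $4$, with regular generic fibre, and all its points are such extensions \cite[2.6.7]{kis09}. We let $\Spec R_K^{\St}$ be its reduced union with $\Spec R_K^{\one}$.

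(c) Let $x$ be a point of $R_K$, de Rham with Hodge--Tate weights those of $1\oplus\eps$ if $\ell=p$. Suppose that the representation $\Pi$ of $\PGL_2(K)$ attached to $x$ by local Langlands is infinite-dimensional. Then $\Pi|_{\PGL_2(\cO_K)}$ contains $\sigma$ if and only if $x$ is a point of $R_K^\sigma$, and it then contains $\sigma$ exactly once \cite[Appendix]{bm}. In that case $R_K^\sigma$ is regular at $x$, because a point on both components in (b) would have $\Pi$ one-dimensional.

Call a point \emph{special} if it is potentially ordinary (for $\ell=p$), or has infinite image on inertia (for $\ell\neq p$). Call a component of $\Spec R_K^\sigma$ special if it has a special point.

\begin{lemma}\label{two}
If $\sigma$ is basic, $\Spec R_K^\sigma$ has two components, exactly one of which is special. Otherwise it has no special component. A point of $R_K^\sigma$ as in \textup{(c)} is special if and only if its component is.
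\end{lemma}

\begin{proof}
For $\ell\neq p$ this is contained in (a)--(c), and for $\ell=p$ and $\sigma=\one$ it is Proposition \ref{conn}. A potentially ordinary lift is an extension of $\eta$ by $\eps\eta^{-1}$, where $\eta|_{I_K}$ has finite order, and its inertial type is $(\eta\oplus\eta^{-1})|_{I_K}$. As $\eta$ is residually trivial, that order is a power of $p$. So the inertial type is trivial if it is tame.
\end{proof}

For a component $C$, let $m(C)>0$ be the Hilbert--Samuel multiplicity of its reduction modulo $\varpi$. Let $s_K(\sigma)$ be the sum of the $m(C)$ over the special components of $\Spec R_K^\sigma$, and $t_K(\sigma)$ the sum over the other components. Put
\[
a_K=\sum_\sigma c(\sigma)s_K(\sigma),\qquad b_K=\sum_\sigma c(\sigma)t_K(\sigma).
\]
By Lemma \ref{two}, $s_K$ is non-zero exactly at the basic type. In particular $a_K>0$.

\begin{lemma}\label{relation}
The virtual representation $\sum_\sigma c(\sigma)\sigma$ has zero reduction modulo $\varpi$. If $\ell\neq p$, then $b_K\neq0$.
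\end{lemma}

\begin{proof}
For $\ell=p$ we evaluate its character on the $p$-regular classes, using the character table of $\PGL_2(k)$. The value at the identity is
\[
2+\tfrac{q-3}{2}(q+1)-\tfrac{q-1}{2}(q-1)=0 .
\]
Any other $p$-regular element $z$ lies in a split or non-split torus. The value at $z$ is $\sum_\theta\theta(z)=0$, where $\theta$ runs over all characters of that torus.

For $\ell\neq p$, the first claim holds because $\chi\equiv1\bmod\varpi$. A lift is given by the images $\Phi$ and $T$ of a Frobenius and a generator of tame inertia, with $\Phi T\Phi^{-1}=T^q$. In type $I(\chi)$ the eigenvalues of $T$ are primitive $p$th roots of unity $\zeta^{\pm1}$, so the relation says that $\Phi$ and $T$ commute. Both matrices are determined by their determinants and their traceless parts $\Phi_0$ and $T_0$. The equations on the six coordinates of $(\Phi_0,T_0)$ are
\[
\Phi_0\wedge T_0=0,\qquad \det T_0=-(\zeta-\zeta^{-1})^2/4 .
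\]
The first defines the cone over the Segre variety $\PP^1\times\PP^2\subset\PP^5$, which is integral of degree $3$. Modulo $\varpi$, the second is a quadric which does not contain this cone. So the equations define an $\cO$-flat ring of dimension $4$, whose special fibre has multiplicity $6$. Its generic fibre is regular, since there $T_0$ lies on a smooth affine quadric and $\Phi_0$ is a multiple of $T_0$. It is therefore $R_K^{I(\chi)}$. As $R_K^{\one}$ is formally smooth, $b_K=1+1-6\neq0$. (Compare \cite[\S5]{sho}.)
\end{proof}

\section{Modularity lifting theorems}

Throughout, $\pi$ denotes a cuspidal automorphic representation of $\GL_2(\A_F)$ of parallel weight two and trivial central character. Its Galois representation $\rho_\pi$ has determinant $\eps$. If $\rhobar_\pi$ is absolutely irreducible, then $\rho_\pi$ satisfies local--global compatibility at all finite places \cite{car,tay89,kis08}.

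There is a solvable totally real Galois extension $F'/F$ with prescribed Galois completions at finitely many finite places, and linearly disjoint from any given finite extension \cite[Lemma 4.1.2]{cht}. By a \emph{base change} we mean such an extension, chosen disjoint from the field cut out by $\zeta_p$ and the residual representations in play. It preserves hypothesis (3). A lift of $\rhobar$ is modular over $F'$ if and only if it is modular over $F$ (\cite{lan}, \cite[Lemma 1.4]{blght}).

Let $S$ be a finite set of finite places of $F$ containing the set $S_p$ of places above $p$. We call $(F,S,\rhobar)$ \emph{admissible} if:
\begin{itemize}
\item $[F:\Q]$ is even, and $\rhobar$ satisfies (3);
\item $\rhobar\cong\rhobar_\pi$ for some $\pi$ unramified outside $S$;
\item $\rhobar|_{G_{F_v}}$ is trivial for $v\in S$, and $e(F_v/\Q_p)>p-1$ for $v|p$.
\end{itemize}
Base change preserves admissibility. Fix an admissible triple. Section \ref{local} applies to $F_v$ for $v\in S$, and we abbreviate the subscript $F_v$ to $v$. A \emph{modular lift} is a lift $\rho_\pi$ of $\rhobar$ which is unramified outside $S$ and potentially Barsotti--Tate above $p$. Its \emph{pattern} is the set of $v\in S$ at which it is special. Let $\cP$ be the set of patterns of modular lifts. Our aim is to show that every subset of $S$ is in $\cP$.

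Put $G=\prod_{v\in S}\PGL_2(k_v)$ and $R_S=\widehat\bigotimes_{v\in S}R_v$. A type of $G$ is a tensor product $\sigma=\bigotimes\sigma_v$ of types. The ring $R_S^\sigma=\widehat\bigotimes R_v^{\sigma_v}$ is zero or equidimensional of dimension $1+3|S|+[F:\Q]$. Its components $C$ are the products of components $C_v$ \cite[Lemma 3.3]{blght}, and $m(C)=\prod m(C_v)$. The pattern of $C$ is the set of $v$ for which $C_v$ is special.

Let $R_F$ be the universal ring for deformations of $\rhobar$ of determinant $\eps$ which are unramified outside $S$. A choice of universal lift makes it an $R_S$-algebra, and we write $R_F(C)$ for the quotient cut out by $C$. Components are stable under conjugation, so the choice is immaterial. By \cite[Proposition 4.1.5]{kis07}, a power series ring in $4|S|-1$ variables over $R_F$ has a presentation over $R_S$ with $j+|S|-1$ variables and $j+[F:\Q]$ relations, for some $j$. Hence
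\begin{equation}\label{dim}
\dim R_F(C)\geq1
\end{equation}
(see also \cite[Proposition 2.1.4]{egpz}).

We next choose an auxiliary place. The matrices $\rhobar(G_{F(\zeta_p)})$ span $M_2(\F)$, so $\tr\rhobar$ does not vanish identically on the $G_{F(\zeta_p)}$-coset of a complex conjugation. By Chebotarev's theorem there is a place $w\notin S$ with $q_w\equiv-1\bmod p$ and $\tr\rhobar(\mathrm{Frob}_w)\neq0$, whose residue characteristic $l$ satisfies $[F(\zeta_l):F]>2$. Then $H^2(G_{F_w},\ad\rhobar)=0$, so all lifts of $\rhobar$ are unramified at $w$.

Let $D/F$ be the quaternion algebra ramified exactly at the infinite places, and put $Y=D^\times\backslash\PGL_2(\A_F^\infty)$. Let $U_w\subset\PGL_2(F_w)$ be the pro-$l$ Iwahori subgroup. The group $U_w\times\prod_{v\neq w}\PGL_2(\cO_{F_v})$ acts freely on $Y$, because its stabilisers are finite $l$-groups and $D^\times/F^\times$ has no element of order $l$. Let $U$ be the kernel of the projection of this group to $G$. Let $M$ be the module of $\cO$-valued functions on $Y/U$, localised at the maximal ideal of the Hecke algebra given by $\rhobar$. It is an $R_F[G]$-module. By the Jacquet--Langlands correspondence, $M\otimes\overline{\Q}_p$ is the sum of the $(\pi^\infty)^U$ with $\rhobar_\pi\cong\rhobar$.

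Fix a stable lattice $\sigma^\circ$ in each type. For an $\cO[G]$-module $N$, write $N(\sigma)=(N\otimes_\cO\sigma^\circ)_G$.

\begin{prop}[Taylor--Wiles--Kisin patching]\label{patch}
There are rings $R_\infty=R_S[[x_1,\dots,x_g]]$ and $S_\infty=\cO[[y_1,\dots,y_h]]$ with $h=g+3|S|+[F:\Q]$, a local homomorphism $S_\infty\to R_\infty$, a surjection of $R_S$-algebras $R_\infty/(y)\to R_F$, and an $R_\infty[G]$-module $M_\infty$, such that:
\begin{enumerate}
\item[(i)] $M_\infty$ is finite projective over $S_\infty[G]$, and $M_\infty/(y)\cong M$ as $R_\infty[G]$-modules;
\item[(ii)] $R_\infty$ acts on $M_\infty(\sigma)$ through $R_\infty^\sigma=R_S^\sigma[[x_1,\dots,x_g]]$, for every type $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
This is the usual construction (\cite[\S\S3.2--3.4]{kis09}; see \cite{kisfm,gk} for coefficients in types). It uses no information about components. Hypothesis (3) and the choice of $w$ allow us to apply \cite[3.2.5]{kis09}. This gives Taylor--Wiles sets $Q_N$ of every level $N$ and of constant size $d$, whose framed deformation rings are generated over $R_S$ by $g=d+|S|-1-[F:\Q]$ elements.

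Let $\Delta_N$ be the maximal $p$-quotient of $\prod_{v\in Q_N}k_v^\times$. Since the action on $Y$ is free, the localised module of forms with Taylor--Wiles level at $Q_N$ is projective over $\cO[\Delta_N\times G]$. Its $\Delta_N$-coinvariants are $M$, and it satisfies the analogue of (ii) by (c) and local--global compatibility. Adjoin the $4|S|-1$ framing variables, so that $h=d+4|S|-1$, and pass to the limit by the pigeonhole principle. As $G$ is finite, its action can be included in the finite patching data.
\end{proof}

A component $C$ of $\Spec R_S^\sigma$ determines a component $C_\infty$ of $\Spec R_\infty^\sigma$. We call $C$ \emph{automorphic} if $C_\infty\subset\Supp M_\infty(\sigma)$.

\begin{lemma}\label{aut}
A component $C$ is automorphic if and only if some modular lift lies on it. In that case $M_\infty(\sigma)$ has generic rank $2$ along $C_\infty$, the ring $R_F(C)$ is finite over $\cO$, and all points of $R_F(C)$ are modular.
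\end{lemma}

\begin{proof}
The module $M_\infty(\sigma)$ is finite free over $S_\infty$, and $\dim R_\infty^\sigma=\dim S_\infty$. So it is zero or maximal Cohen--Macaulay, and its support is a union of components. The intersection of this support with $V(y)$ is $\Supp M(\sigma)$.

By (c), the points $z$ of $\Supp M(\sigma)$ are exactly the modular lifts lying on $\Spec R_S^\sigma$, and $R_\infty^\sigma$ is regular at each of them. The fibre at $z=\rho_\pi$ has dimension $\dim\pi_w^{U_w}=2$, by (c) and strong multiplicity one. Thus $z$ lies on a unique component, which is automorphic. By the Auslander--Buchsbaum formula, $M_\infty(\sigma)$ is free of rank $2$ at $z$.

Conversely, suppose that $C$ is automorphic. Then $C_\infty$ is finite over $\Spec S_\infty$ and has the same dimension, so it surjects onto it. A point of $C_\infty$ above $(y)$ is a modular lift on $C$. Lastly, $\Spec R_F(C)\subset C_\infty\cap V(y)\subset\Supp M(\sigma)$ as sets, which gives the remaining claims.
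\end{proof}

\begin{thm}\label{match}
For any type $\sigma$, a component $C$ of $\Spec R_S^\sigma$ is automorphic if and only if its pattern is in $\cP$.
\end{thm}

\begin{proof}
Necessity follows from Lemmas \ref{aut} and \ref{two}. Conversely, let $\rho_\pi$ be a modular lift with the same pattern $P$ as $C$. Choose a base change $F'/F$ which trivialises the inertial types of $\rho_\pi$ and of $\sigma$ at all places of $S$. By Lemma \ref{two}, there is exactly one component $C'$ over $F'$ which has basic type everywhere and is special precisely above $P$. The restriction of $\rho_\pi$ lies on $C'$, so $C'$ is automorphic. Restriction also carries the points of each $C_v$ into the corresponding factors of $C'$. Since points are dense in $C_v$, we get a map $R_{F'}(C')\to R_F(C)$.

This map is finite. Indeed, modulo any prime of $R_F/\mathfrak m_{R_{F'}}R_F$ the universal deformation has finite image. Its traces, which topologically generate $R_F$, then lie in a finite field. So $R_F/\mathfrak m_{R_{F'}}R_F$ is Artinian.

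It follows from Lemma \ref{aut} that $R_F(C)$ is finite over $\cO$, and from \eqref{dim} that it has a point. This point is modular over $F'$, hence over $F$. By Lemma \ref{aut} again, $C$ is automorphic.
\end{proof}

We can now prove the theorem of the introduction. The proof uses Lemmas \ref{start} and \ref{count}, which follow it.

\begin{thm}
Every $\rho$ satisfying the hypotheses of the theorem in the introduction is modular.
\end{thm}

\begin{proof}
We first construct a CM representation for comparison. Let $L\not\subset F(\zeta_p)$ be an imaginary quadratic field in which $p$ splits. Let $\theta:G_L\to\cO^\times$ come from a Hecke character of infinity type $(1,0)$. Choose an odd prime which splits in $L$, is unramified in $F(\zeta_p)$, and above which $\theta$ is unramified. Multiply $\theta$ by a quadratic character which is ramified at exactly one of the two places above this prime. Then $\overline\theta$ differs from its conjugate on $G_{LF(\zeta_p)}$. So $\rho'=(\Ind_{G_L}^{G_\Q}\theta)|_{G_F}$ satisfies (3), its projective residual image being dihedral. By automorphic induction, $\rho'$ is modular of parallel weight two. It is potentially Barsotti--Tate and potentially ordinary above $p$, and potentially unramified elsewhere.

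Next we normalise determinants. For each of $\rho$ and $\rho'$ the determinant is $\psi\eps$, with $\psi$ totally even of finite order. The obstruction to a square root of $\psi$ lies in $H^2(G_F,\Z/2)=\operatorname{Br}(F)[2]$ and vanishes at the real places. It is killed by a base change with even local degree at the finitely many places where it is non-zero. After this base change and a twist, we have $\det\rho=\det\rho'=\eps$. As usual, $\rhobar$ arises from a form of parallel weight two (see \cite[\S2]{bdj}). The central character of this form has $p$-power order, and so can be removed by a residually trivial twist. Thus $\rhobar\cong\rhobar_\pi$ for some $\pi$.

Let $S$ contain $S_p$ and all places where $\rho$, $\rho'$ or $\pi$ ramifies. After a further base change, both $(F,S,\rhobar)$ and $(F,S,\rhobar')$ are admissible, and $\rho$ is Barsotti--Tate above $p$ and has unipotent inertia at the other places of $S$. So $\rho$ lies on a component $C$ which has basic type everywhere.

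The set $S_p$ is the pattern of $\rho'$. Let $v|p$, and apply Lemma \ref{count} to $\rhobar'$ with $P=S_p\setminus\{v\}$. Since $a_v>0$, we find that $b_v\neq0$. For $v\nmid p$ we have $b_v\neq0$ by Lemma \ref{relation}.

The numbers $a_v$ and $b_v$ depend only on $F_v$. So Lemma \ref{count}, now applied to $\rhobar$, shows that $P\in\cP$ if and only if $P\cup\{v\}\in\cP$, for all $v\in S$ and $P\subset S\setminus\{v\}$. By Lemma \ref{start}, $\cP$ is non-empty, so it contains every subset of $S$. Hence $C$ is automorphic by Theorem \ref{match}, and $\rho$ is modular by Lemma \ref{aut}.
\end{proof}

\begin{lemma}\label{start}
For any admissible triple, $\cP$ is non-empty.
\end{lemma}

\begin{proof}
We must avoid twists of the Steinberg representation above $p$, and we use the congruence trick of \cite{sw}. Let $\rhobar\cong\rhobar_\pi$ with $\pi$ unramified outside $S$. Choose $m\geq2$ such that $\pi_v$ has a $U_0(v^m)$-fixed vector for each $v\in S$. For $v|p$, choose a character $\chi_v$ of $F_v^\times$ of $p$-power order and conductor exponent $m$.

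Replace $U_v$ by $U_0(v^m)$ for $v\in S$. Consider the $\cO$-valued functions on $Y$ which transform under the resulting group by the character
\[
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\longmapsto\prod_{v|p}\chi_v(\alpha_v/\delta_v).
\]
The action on $Y$ is free, so modulo $\varpi$ they form the same Hecke module as the invariant functions. Some $\pi'$ with $\rhobar_{\pi'}\cong\rhobar$ therefore contributes to them. It is unramified outside $S$, by the choice of $w$.

For $v|p$, the twist $\pi'_v\otimes\chi_v^{-1}$ has conductor exponent at most $m$, and its central character $\chi_v^{-2}$ has exponent $m$. A twist of the Steinberg representation with this central character has exponent at least $2m$. So $\pi'_v$ is not such a twist, and $\rho_{\pi'}$ is potentially Barsotti--Tate at $v$.
\end{proof}

\begin{lemma}\label{count}
For an admissible triple, put $\xi_P=1$ if $P\in\cP$ and $\xi_P=0$ otherwise. Then for all $v\in S$ and $P\subset S\setminus\{v\}$,
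\[
a_v\,\xi_{P\cup\{v\}}+b_v\,\xi_P=0 .
\]
\end{lemma}

\begin{proof}
Let $\mu(\sigma)$ be the Hilbert--Samuel multiplicity, in dimension $h$, of the $R_\infty$-module $M_\infty(\sigma)/\varpi$. Since $M_\infty(\sigma)$ is $\varpi$-torsion free, additivity of multiplicities and Lemma \ref{aut} give $\mu(\sigma)=2\sum m(C)$, the sum being over the automorphic components. By Theorem \ref{match},
\begin{equation}\label{mu}
\mu(\sigma)=2\sum_{P\subset S}\xi_P\prod_{v'\in P}s_{v'}(\sigma_{v'})\prod_{v'\in S\setminus P}t_{v'}(\sigma_{v'}).
\end{equation}
On the other hand, $V\mapsto(M_\infty\otimes_\cO V)_G$ is exact, by projectivity. So $\mu(\sigma)$ is an additive function of the reduction of $\sigma$ modulo $\varpi$. If we fix the factors of $\sigma$ away from $v$, Lemma \ref{relation} gives
\begin{equation}\label{rel}
\sum_{\sigma_v}c(\sigma_v)\mu(\sigma)=0 .
\end{equation}
Substituting \eqref{mu} into \eqref{rel}, we obtain an identity of functions of $(\sigma_{v'})_{v'\neq v}$:
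\[
\sum_{P\subset S\setminus\{v\}}\bigl(a_v\xi_{P\cup\{v\}}+b_v\xi_P\bigr)\bigotimes_{v'\in P}s_{v'}\otimes\bigotimes_{v'\in S\setminus(P\cup\{v\})}t_{v'}=0 .
\]
It remains to check that $s_{v'}$ and $t_{v'}$ are linearly independent for each $v'$, for then so are these tensor products.

Let $\sigma^0$ be the type which is basic everywhere. By \eqref{mu} and Lemmas \ref{two} and \ref{start}, we have $\mu(\sigma^0)>0$. Applying \eqref{rel} at each place in turn, we find a type $\sigma$ with no basic factor such that $\mu(\sigma)\neq0$. For every $v'$ we then have $s_{v'}(\sigma_{v'})=0$, and so $t_{v'}(\sigma_{v'})\neq0$ by \eqref{mu}. Since $s_{v'}(\sigma^0_{v'})\neq0$, the two functions are independent.
\end{proof}

\end{document}
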